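\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\def\proof{\noindent\textit{Proof:} }
\def\fin{\mbox{$\blacksquare$}}
\def\R{\mathbb{R}}

\begin{document}
\title{\bf A short proof of finite time extinction for higher order
parabolic equations with degenerate absorption potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belaud and Shishkov gave conditions on a potential $a\geq0$ under which
weak solutions of the Cauchy--Dirichlet problem for
$u_t+L(u)+a(x)|u|^{q-1}u=0$ vanish in finite time. Here $0<q<1$ and $L$ is
a coercive operator of order $2m$ in a bounded domain of $\R^N$. Their
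conditions and proofs depend on the sign of $N-2m$. We give one short proof
for all $N$ and $m$, which uses only the energy identity, Plancherel's
theorem and H\"older's inequality. It shows that
$\int_0^1s^{-1}(\operatorname{meas}\{a\leq s\})^{2m/N}ds<\infty$ is always
sufficient. This recovers their theorem and improves it for $N\leq2m$.
\end{abstract}

\noindent{\footnotesize\textit{Key words.} Strong absorption, extinction in
finite time, energy method, Nash inequality.\\
MSC 35B40, 35K35, 35K55.}

\section{Introduction and main results}

Fix integers $N,m\geq1$, a number $0<q<1$ and a bounded domain
$\Omega\subset\R^N$. This note concerns the problem
\begin{gather}
u_t+L(u)+a(x)|u|^{q-1}u=0\quad\text{in }\Omega\times(0,\infty),\label{eq}\\
D^\alpha u=0\quad\text{on }\partial\Omega\times(0,\infty),
\quad|\alpha|\leq m-1,\label{bc}\\
u(\cdot,0)=u_0\in L^2(\Omega).\label{ic}
\end{gather}
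The potential $a\in L^\infty(\Omega)$ is nonnegative, and
\[
L(u)=(-1)^m\sum_{|\alpha|=m}D^\alpha a_\alpha(x,u,Du,\dots,D^mu).
\]
We assume throughout that the $a_\alpha$ are Carath\'eodory functions and
that, for some constants $C_0,C_1>0$,
\begin{gather}
|a_\alpha(x,\xi)|\leq C_1\sum_{|\gamma|=m}|\xi_\gamma|,\label{growth}\\
\int_\Omega\sum_{|\alpha|=m}a_\alpha(x,v,\dots,D^mv)D^\alpha v\,dx
\geq C_0\|D^mv\|_2^2\quad\forall v\in V.\label{coer}
\end{gather}
Here $V=W_0^{m,2}(\Omega)$, $|D^mv|^2=\sum_{|\alpha|=m}|D^\alpha v|^2$, and
$\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Condition \eqref{coer} holds, in
particular, under the pointwise hypothesis
$\sum_{|\alpha|=m}a_\alpha(x,\xi)\xi_\alpha\geq
C_0\sum_{|\alpha|=m}\xi_\alpha^2$ of \cite[Theorem 1.1]{BS10}.

\begin{definition}
A weak solution of \eqref{eq}--\eqref{ic} is a function
$u\in C([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);V)$, with
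$u_t\in L^2_{loc}([0,\infty);V^*)$ and $u(0)=u_0$, such that
\begin{equation}\label{weak}
\int_0^T\!\Big[\langle u_t,\zeta\rangle+\int_\Omega\Big(\sum_{|\alpha|=m}
a_\alpha(x,u,\dots,D^mu)D^\alpha\zeta+a|u|^{q-1}u\,\zeta\Big)dx\Big]dt=0
\end{equation}
whenever $T>0$ and $\zeta\in L^2(0,T;V)$. The problem has the EFT property
(extinction in finite time) if each weak solution is zero from some time on.
\end{definition}

The requirement on $u_t$ is no restriction: it follows from the equation,
from \eqref{growth} and from the bound $a|u|^q\leq\|a\|_\infty(1+|u|)$.

For potentials bounded away from zero, extinction goes back to Kalashnikov
\cite{Ka} in the second order case and to Bernis \cite{Be} in the higher
order case. When $\inf a=0$, the size of the sets where $a$ is small comes
into play. For $m=1$, Kondratiev and V\'eron \cite{KV} found a sufficient
condition in terms of ground states of Schr\"odinger operators. Belaud,
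Helffer and V\'eron \cite{BHV} developed this method and showed that
$\ln a\in L^p(\Omega)$, $p>N/2$, suffices. A Dini condition for radial
potentials followed in \cite{BS07}.

Degenerate potentials and arbitrary $m$ were treated by Belaud and Shishkov
\cite{BS10}. Put
\[
M_a(s)=\operatorname{meas}\{x\in\Omega:a(x)\leq s\},\qquad
\beta=\frac{2m}{N}.
\]
Their hypotheses are
\begin{align}
&\int_0^1M_a(s)^\theta\,\frac{ds}s<\infty,\quad\theta=\min(\beta,1),
&&\text{if }N\neq2m,\label{BSa}\\
&\int_0^1M_a(s)\big(-\ln M_a(s)\big)\frac{ds}s<\infty
&&\text{if }N=2m.\label{BSb}
\end{align}
In \eqref{BSb} it is understood that $0\ln0=0$ and that $M_a(s)<1$ for small
$s$. The latter is implicit in \cite{BS10}, where potentials vanishing on a
set of positive measure are ruled out. Without it, $a\equiv0$ on a domain of
measure one would be admissible.

Related results are known for abstract evolution equations \cite{BD} and for
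quasilinear equations \cite{St,BS22}. Iagar and Lauren\c{c}ot \cite{IL} gave
a short extinction proof for nonnegative solutions of second order equations
with $a(x)=|x|^\sigma$, based on the $L^1$--$L^\infty$ smoothing effect. For
general $m$ under \eqref{BSa} or \eqref{BSb}, the only earlier proof we know
is that of \cite{BS10}.

We prove the following result.

\begin{theorem}\label{main}
Let $N,m\geq1$ be arbitrary and suppose that
\begin{equation}\label{cond}
\int_0^1M_a(s)^{2m/N}\,\frac{ds}s<\infty.
\end{equation}
Then every weak solution of \eqref{eq}--\eqref{ic} vanishes for $t\geq T_0$,
where
\begin{equation}\label{time}
T_0=C\int_0^{\|u_0\|_2^{(1-q)/3}}\big(M_a(s)^\beta+s^\beta+s\big)
\frac{ds}s<\infty
\end{equation}
and $C$ depends only on $\beta$, $q$, $C_0$ and the measure $|\Omega|$.
\end{theorem}

Each of \eqref{BSa} and \eqref{BSb} implies \eqref{cond}, so we obtain the
main theorem of \cite{BS10}.

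\begin{theorem}[Belaud--Shishkov]\label{BS}
Problem \eqref{eq}--\eqref{ic} has the EFT property in each of the following
cases:
\begin{itemize}
\item[a)] $N\neq2m$ and \eqref{BSa} holds;
\item[b)] $N=2m$ and \eqref{BSb} holds.
\end{itemize}
\end{theorem}

\begin{remark}
For $N\leq2m$, condition \eqref{cond} is strictly weaker than these
hypotheses. If $N<2m$, $0\in\Omega$ and $a(x)=\exp(-|x|^{-\gamma})$ with
$\gamma>0$, then \eqref{cond} means $\gamma<2m$, whereas \eqref{BSa} means
$\gamma<N$. If $N=2m$ and $M_a(e^{-\tau})=1/(\tau\ln^2\tau)$ for large
$\tau$, then \eqref{cond} holds and \eqref{BSb} fails.
\end{remark}

Two ideas are taken from \cite{BS10}: to bound the dissipation from below in
terms of $h=\|u\|_2^2$, and to cut the potential at a level which is a power
of $h$. The simplification lies in the proof of the lower bound. In
\cite{BS10} the potential is first multiplied by a flat function, which
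requires a theorem on the stability of the hypotheses under products. An
upper bound for a nonlinear eigenvalue is then proved and used to control
the level sets of approximate minimizers. The lower bound finally comes from
an embedding of $V$ into $L^{2N/(N-2m)}$, into $L^\infty$ or into an Orlicz
space, according to the dimension.

None of these steps is needed if one works with the $L^1$ norm. The
absorption term controls this norm on $\{a>s\}$, the measure $M_a(s)$
controls it on $\{a\leq s\}$, and Nash's inequality leads back to $L^2$ in
the same way in all dimensions.

The tools themselves are classical. Lemma \ref{nash} and its proof are, for
$m=1$, in Nash's paper \cite{Na}, where the argument is credited to Stein.
A frequency cut-off which moves with time is the basis of Schonbek's Fourier
splitting method \cite{Sc}. Combining Nash-type inequalities with the
Cauchy--Schwarz inequality on a small set is familiar from Faber--Krahn
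inequalities and linear Schr\"odinger operators; compare \cite{BCLS,WW}.
Interpolation is also the usual route to extinction when $\inf a>0$
\cite{Be,ADS}.

\section{Proof of Theorem \ref{main}}

Everything is expressed through the dissipation
\[
F(v)=\|D^mv\|_2^2+\int_\Omega a|v|^{1+q}\,dx,\qquad v\in V.
\]
We begin with the usual energy argument, as in \cite[Proposition 2.1]{BS10}.
The two textbook facts it uses are stated in the Appendix.

\begin{proposition}\label{ode}
Let $g:(0,\infty)\to(0,\infty)$ be a Borel function, integrable on bounded
intervals, such that $g(\|v\|_2^2)F(v)\geq1$ for all $v\in V\setminus\{0\}$.
Put $c=\min(C_0,1)$. If $u$ is a weak solution and $u(T)\neq0$, then
\[
T<\frac1{2c}\int_0^{\|u_0\|_2^2}g(h)\,dh.
\]
\end{proposition}

\proof The function $y(t)=\|u(t)\|_2^2$ is absolutely continuous on $[0,T]$,
with $y'=2\langle u_t,u\rangle$. Take $\zeta=u$ in \eqref{weak},
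differentiate with respect to the upper limit and use \eqref{coer}. This
gives $-y'\geq2cF(u)$ a.e. Thus $y$ is nonincreasing, hence positive on
$[0,T]$, and $-g(y)y'\geq2c$ a.e.\ on this interval. Therefore
\[
2cT\leq-\int_0^Tg(y)y'\,dt=\int_{y(T)}^{y(0)}g(h)\,dh
<\int_0^{y(0)}g(h)\,dh.\quad\fin
\]

To find such a function $g$ we use Nash's inequality in additive form.

\begin{lemma}\label{nash}
For all $v\in V$ and $\rho>0$,
\begin{equation}\label{nashineq}
\|v\|_2^2\leq\rho^{-1}\|v\|_1^2+\rho^\beta\|D^mv\|_2^2.
\end{equation}
\end{lemma}

\proof Extended by zero, $v$ lies in $W^{m,2}(\R^N)\cap L^1(\R^N)$. Let
$\hat v(\xi)=\int e^{-2\pi ix\cdot\xi}v(x)\,dx$, and let
$Q=\{\xi:\max_j|\xi_j|\leq\frac12\rho^{-1/N}\}$, a cube of volume
$\rho^{-1}$. On $Q$ we use $|\hat v|\leq\|v\|_1$. Outside $Q$ we have
$1\leq\rho^\beta\sum_j|2\pi\xi_j|^{2m}$. By Plancherel's theorem,
\[
\|v\|_2^2=\int_Q|\hat v|^2d\xi+\int_{\R^N\setminus Q}|\hat v|^2d\xi
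\leq\rho^{-1}\|v\|_1^2+\rho^\beta\sum_{j=1}^N\|\partial_j^mv\|_2^2.
\quad\fin
\]

\begin{proposition}\label{lower}
Put $\kappa=|\Omega|^{(1+q)/2}$, $K=\max(2\cdot4^\beta,\kappa)$ and
$\Phi(s)=M_a(s)^\beta+s^\beta+s$. If $v\in V$ and $h=\|v\|_2^2>0$, then
\begin{equation}\label{key}
h\leq K\,\Phi\big(h^{(1-q)/6}\big)\,F(v).
\end{equation}
\end{proposition}

\proof Let $s=h^{(1-q)/6}$. H\"older's inequality gives
$\int_\Omega|v|^{1-q}dx\leq\kappa h^{(1-q)/2}=\kappa s^3$. By the
Cauchy--Schwarz inequality,
\begin{align*}
\Big(\int_{\{a\leq s\}}|v|\,dx\Big)^2&\leq M_a(s)\,h,\\
\Big(\int_{\{a>s\}}|v|\,dx\Big)^2&\leq\int_\Omega|v|^{1-q}dx
\int_\Omega\frac as\,|v|^{1+q}dx\leq\kappa s^2\int_\Omega a|v|^{1+q}dx.
\end{align*}
Consequently
\[
\|v\|_1^2\leq2M_a(s)\,h+2\kappa s^2\int_\Omega a|v|^{1+q}dx.
\]
Inserting this in \eqref{nashineq} with $\rho=4\max(M_a(s),s)$, we get
\[
h\leq\frac h2+\frac{\kappa s}2\int_\Omega a|v|^{1+q}dx
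+4^\beta\big(M_a(s)^\beta+s^\beta\big)\|D^mv\|_2^2,
\]
and \eqref{key} follows. \fin

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
Let $g(h)=Kh^{-1}\Phi(h^{(1-q)/6})$. For every $H>0$, the substitution
$s=h^{(1-q)/6}$ gives
\[
\int_0^Hg(h)\,dh=\frac{6K}{1-q}\int_0^{H^{(1-q)/6}}\Phi(s)\,\frac{ds}s,
\]
which is finite by \eqref{cond} and the bound $M_a\leq|\Omega|$. By
\eqref{key}, Proposition \ref{ode} applies to $g$. It yields \eqref{time}
with $C=3K/(c(1-q))$. \fin

\medskip
\noindent\textit{Proof of Theorem \ref{BS}.}
In case a) we have $M_a^\beta\leq|\Omega|^{\beta-\theta}M_a^\theta$. In case
b) we have $\beta=1$, and there is $\delta\in(0,1)$ such that
$M_a\leq\delta$ near $s=0$. There $M_a\leq M_a(-\ln M_a)/(-\ln\delta)$. In
both cases \eqref{cond} holds and Theorem \ref{main} applies. \fin

\medskip
Explicit criteria of the type found in \cite{BHV,BS07,BS10} now take the
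same form in every dimension. We deduce them from \eqref{cond} by the
computations used in \cite{BS10}.

\begin{corollary}\label{corlog}
If $\int_\Omega|\ln a|^p\,dx<\infty$ for some $p>N/(2m)$, then problem
\eqref{eq}--\eqref{ic} has the EFT property.
\end{corollary}

\proof For $0<s<1$, Chebyshev's inequality gives
$M_a(s)\leq(-\ln s)^{-p}\int_\Omega|\ln a|^pdx$. Since $p\beta>1$,
\eqref{cond} holds. \fin

\begin{corollary}\label{cordini}
Let $\omega:(0,\infty)\to[0,\omega_0]$, $0<\omega_0<\infty$, be
nondecreasing, with $\int_0^1r^{-1}\omega(r)\,dr<\infty$. If
$a(x)\geq\exp(-\omega(|x|)/|x|^{2m})$ in $\Omega\setminus\{0\}$, then
problem \eqref{eq}--\eqref{ic} has the EFT property.
\end{corollary}

\proof For $\tau\geq1$ put $r(\tau)=(\omega_0/\tau)^{1/(2m)}$. If $x\neq0$
and $a(x)\leq e^{-\tau}$, then $|x|^{2m}\leq\omega(|x|)/\tau$. This gives
first $|x|\leq r(\tau)$, and then $|x|^{2m}\leq\omega(r(\tau))/\tau$.
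Denoting the unit ball by $B$, we obtain
\[
\int_1^\infty M_a(e^{-\tau})^\beta d\tau
\leq|B|^\beta\int_1^\infty\omega(r(\tau))\frac{d\tau}\tau
=2m|B|^\beta\int_0^{r(1)}\omega(r)\frac{dr}r<\infty.
\]
The substitution $s=e^{-\tau}$ shows that \eqref{cond} holds. \fin

\section{Second order case}

For $m=1$, the condition $\int_0^1s^{-1}M_a(s)^{2/N}ds<\infty$ was already
shown to be sufficient in all dimensions in \cite[Theorem 1.2]{BS10}. That
result has a separate proof there, which rests on the spectral criterion of
\cite{BHV} and on a Lieb--Thirring estimate. Here it is the case $m=1$ of
Theorem \ref{main}. Likewise, Corollaries \ref{corlog} and \ref{cordini}
with $m=1$ give the conditions of \cite{BHV} and \cite{BS07} for the
Dirichlet problem.

\section{Appendix}

The proof of Proposition \ref{ode} uses the following standard facts.

\medskip
\noindent\textbf{Derivative of the norm}
\cite[Chapter III, Lemma 1.2]{Te}. Let $V\subset H\equiv H^*\subset V^*$ be
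real Hilbert spaces with dense continuous embeddings. If
$u\in L^2(0,T;V)\cap C([0,T];H)$ and $u_t\in L^2(0,T;V^*)$, then
$t\mapsto\|u(t)\|_H^2$ is absolutely continuous on $[0,T]$, and its
derivative is $2\langle u_t,u\rangle$ a.e.

\medskip
\noindent\textbf{Change of variable} \cite[Chapter 7]{Ru}. If $y$ is
nonincreasing and absolutely continuous on $[0,T]$, and $g\geq0$ is a Borel
function on its range, then
$-\int_0^Tg(y(t))y'(t)\,dt=\int_{y(T)}^{y(0)}g(h)\,dh$.

\end{document}
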